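# Radion and Higgs mixing at the LHC: gluon fusion to all orders in QCD and mixing-independent rate bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the production and decay of the mixed radion and Higgs states of the Randall-Sundrum model, keeping the complete trace anomaly. For a heavy top quark, the gluon-fusion cross section of either state is a constant multiple of the Standard Model one to all orders in QCD. We obtain this constant in closed form and evaluate it through N³LO. It lowers the radion cross section by about 10% relative to a rescaling with leading-order couplings. We also give the matching that retains the top mass exactly through NLO. At the conformal point, where the tree-level couplings vanish, the radion still decays to top pairs and Higgs pairs, with widths fixed by the Standard Model beta functions. No value of the mixing parameter removes the $WW$ or $ZZ$ signal. We derive leading-order lower bounds on both that are independent of this parameter and lie within 20% of the true minima at our benchmark masses.

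## I. Introduction

In the Randall-Sundrum (RS) model [1] the weak scale is generated from the Planck scale by the warping of a fifth dimension. Once the size of this dimension is stabilised [2], its fluctuation is a massive scalar, the radion, which may be the lightest new particle. We take the Standard Model (SM) to be confined to the visible brane. The radion then couples to the trace of the SM energy-momentum tensor with strength $1/\Lambda$. It mixes with the Higgs boson through the term [3,4]

$$S_\xi=-\xi\int d^4x\sqrt{-g_{vis}}\,R(g_{vis})\,H^\dagger H ,\tag{1.1}$$

with conformal coupling at $\xi=1/6$.

Chaichian, Datta, Huitu and Yu [5] computed the leading-order rates for $gg\to\phi',h'\to\gamma\gamma,WW,ZZ$, where $\phi'$ and $h'$ are the mass eigenstates. They found the radion observable for $\Lambda$ near 1 TeV, with deep minima in the rates where couplings cancel. Later work developed the model [6] and confronted it with LHC data [7,8,9]. It singled out the *conformal point*, at which the tree-level radion couplings vanish, as a weakly constrained region.

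To our knowledge these analyses, and the recent study [10], keep only the one-loop gauge terms of the trace anomaly. The N³LO cross section of a generic scalar is known [11], but it needs the couplings of that scalar as input. This leaves two questions. What are the couplings of the mixed states beyond leading order? And how small can the signal be made by a choice of $\xi$?

We answer both. Our results are:

1. the gluon coupling of both states to all orders in QCD, Eqs. (2.7)–(2.9), and its finite-top-mass version, Eq. (2.11);
2. all leading two-body widths at the conformal point, Eqs. (3.1)–(3.4);
3. lower bounds on the signal rates for every $\xi$, Eqs. (3.9) and (3.10).

The tools are established ones: the trace identity [12,13] and the Higgs low-energy theorem [14]. The Yukawa and quartic terms of the anomaly appear in the dilaton Lagrangian of Jung and Ko [15]. Decays to electroweak gauge bosons through the anomaly were discussed in [7,9,16,17]. We have not found the three results above in this literature.

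Section II derives the couplings. Section III treats decays, production and the dependence on $\xi$, and Section IV concludes. Details and inputs are in the Appendix.

## II. Curvature-Higgs mixing and the trace anomaly

Let $v$ be the Higgs vacuum expectation value and $\gamma=v/\Lambda$. We neglect all Yukawa couplings except that of the top quark, $y$. To first order in $1/\Lambda$, the radion interaction is (Appendix A)

$$\mathcal L=\frac{\phi}{\Lambda}\Big\{\mathcal B+\big[M^2+(1-6\bar\xi)\Box\big]H^\dagger H\Big\},\tag{2.1}$$

$$\mathcal B=\tfrac14\big(C_3G_{\mu\nu}^2+C_2W_{\mu\nu}^2+C_YB_{\mu\nu}^2\big)+\beta_y\big(\bar Q\tilde Ht_R+{\rm h.c.}\big)+\beta_\lambda\big(H^\dagger H-\tfrac12v^2\big)^2 .\tag{2.2}$$

Here $C_i=-2\beta_{g_i}/g_i$, and the SM beta functions are derivatives with respect to $\ln\mu$. At tree level $M^2=m_h^2$ and $\bar\xi=\xi$. Loop corrections shift these two parameters by real, $\xi$-independent amounts.

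For a radion of mass $m$ we may replace $\Box$ by $-m^2$. The amplitude for any final state $X$ is then, to all orders in the SM couplings,

$$\Lambda\,\mathcal M_X=\kappa\,\mathcal H_X+\mathcal B_X,\qquad \mathcal H_X=(m_h^2-m^2)\langle X|H^\dagger H|0\rangle,\qquad \mathcal B_X=\langle X|\mathcal B|0\rangle .\tag{2.3}$$

The mixing parameter enters only through the real number

$$\kappa=\frac{(1-6\bar\xi)m^2-M^2}{m^2-m_h^2}=1-\frac{6\xi m^2}{m^2-m_h^2}+\text{loop corrections}.\tag{2.4}$$

The unmixed radion has $\kappa\simeq1$, and the conformal point is $\kappa\simeq0$.

Equation (2.3) controls the expansion near the conformal point. The operator $\mathcal B$ already carries one loop factor, and every other contribution is proportional to $\kappa$. When $\kappa$ is itself of one-loop size, tree-level values of $\mathcal H_X$ and $\mathcal B_X$ therefore give the complete one-loop amplitude.

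For finite $\gamma$ we write $\phi=a\phi'+bh'$ and $h=c\phi'+dh'$, as in [5]. Each eigenstate $S$ is described by two numbers,

$$(r,k)=(a,\;a+c/\gamma)\ \text{ for }\phi',\qquad (r,k)=(b,\;b+d/\gamma)\ \text{ for }h' .\tag{2.5}$$

For final states without scalars, $\Lambda\mathcal M_X=k\mathcal H_X+r\mathcal B_X$ at lowest order in each term. For the radion, $(r,k)\to(1,\kappa)$ as $\gamma\to0$. Keeping all orders in QCD and the lowest order in the other couplings, we have

$$\mathcal L_{QCD}=\frac S\Lambda\Big[\frac r4\,C_3G_{\mu\nu}^2-(k+r\gamma_m)\,m_t\bar tt\Big],\qquad \gamma_m=-\frac{d\ln m_t}{d\ln\mu}.\tag{2.6}$$

**The gluon coupling to all orders.** Let $\alpha_5$ and $\alpha_6$ be the $\overline{\rm MS}$ strong couplings with five and six flavours, and let $\beta_n=d\alpha_n/d\ln\mu^2$. They are related by the decoupling function $\alpha_5=F(\alpha_6,L)$, where $L=\ln[\mu^2/m_t^2(\mu)]$.

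We claim that, at leading power in $1/m_t$ and to all orders in QCD, every infrared-safe gluon-fusion cross section obeys

$$d\sigma(pp\to S+X)=\gamma^2\,(k+\rho\,r)^2\;d\sigma_H ,\tag{2.7}$$

$$1+\rho=\frac{(1+\gamma_m)\,\beta_5}{\beta_5-\beta_6\,\partial F/\partial\alpha_6}.\tag{2.8}$$

Here $\sigma_H$ refers to an SM Higgs boson of the same mass in the heavy-top limit. No expansion in $\gamma$ or $\xi$ is made.

To prove this, integrate out the top quark. In massless five-flavour QCD, $G_{\mu\nu}^2$ is the only nontrivial gauge-invariant, chirally invariant, parity-even scalar operator of dimension at most four with nonzero on-shell matrix elements. Operators with derivatives on $S$ are suppressed by $1/m_t^2$. The leading interaction is thus $SG_{\mu\nu}^2$, and its coefficient can be read off for constant $S$.

By (2.6), a constant $S$ changes the six-flavour parameters by

$$\delta\alpha_6=-2r\beta_6\,\frac S\Lambda,\qquad \delta\ln m_t=(k+r\gamma_m)\,\frac S\Lambda .$$

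Differentiating $\alpha_5=F$ with respect to $\ln\mu^2$ gives

$$\beta_5=\beta_6F_\alpha+(1+\gamma_m)F_L ,$$

where subscripts denote partial derivatives. Hence

$$\delta\alpha_5=-\frac{2S}{\Lambda}\big[r\beta_6F_\alpha+(k+r\gamma_m)F_L\big]=-\frac{2S}{\Lambda}\big[r\beta_5+(k-r)F_L\big].$$

This shift is the interaction $\frac14(\delta\alpha_5/\alpha_5)G_{\mu\nu}^2$. For the SM Higgs boson the same argument gives $\delta\alpha_5=-2F_L\,h/v$, which is the theorem of [14]. The ratio of the two coefficients is $\gamma[k+r(\beta_5/F_L-1)]$. Eliminating $F_L$ gives (2.7) and (2.8).

Both $\beta_5$ and $F_L$ are variations of a solution $\alpha_5(\mu)$ of the same first-order renormalisation group equation. Their ratio, and hence $\rho$, is therefore independent of $\mu$. With $a_s=\alpha_5(m_t)/\pi$ and $m_t=m_t(m_t)$, Appendix C gives

$$\rho=\frac{21}{2}-\frac{137}{8}a_s-\frac{429}{64}a_s^2+197.76\,a_s^3+O(a_s^4).\tag{2.9}$$

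For $\alpha_5(m_t)=0.1085$,

$$\rho=10.5-0.591-0.008+0.008=9.91 .\tag{2.10}$$

**Finite top mass.** Ref. [11] computes the cross section of a scalar whose point-like gluon coupling is $\lambda_{wc}$ times the heavy-top SM value and whose top coupling is $\lambda_t$ times the SM value. For the mixed states,

$$\lambda_{wc}=\gamma\,r\,(\rho-2a_s),\qquad \lambda_t=\gamma\,(k+2a_sr).\tag{2.11}$$

This matching is exact in the top mass through NLO.

To see this, insert $\gamma_m=2a_s$ and $C_3=\frac72a_s(1+\frac{13}{14}a_s)$ in (2.6). The first gives $\lambda_t$. The operator $G_{\mu\nu}^2$ has no quark vertex. At NLO the top quark therefore enters its gluon-fusion matrix elements only through the gluon wave function and the coupling renormalisation. These convert six-flavour quantities into five-flavour ones.

Dividing $\frac14C_3$ by the SM coefficient $\frac1{12}a_s(1+\frac{11}4a_s)$ then gives

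$$\lambda_{wc}=\gamma r\big(\tfrac{21}2-\tfrac{153}8a_s\big).$$

This agrees with (2.11) and (2.9), and so checks the NLO term of $\rho$ independently. Since $\lambda_{wc}+\lambda_t=\gamma(k+\rho r)$, the matching also reproduces (2.7) at all orders in the heavy-top limit.

## III. Radion and Higgs production and decay

**Decays.** We take $m>2M_Z$ and work at leading order in $\gamma$. Each of $\mathcal H_X$ and $\mathcal B_X$ is kept at its first nonvanishing order. Define

$$w_X=\frac{\Gamma_X}{\Gamma_0},\qquad \Gamma_0=\frac{C_3^2m^3}{8\pi\Lambda^2},\qquad x_i=\frac{m_i^2}{m^2},\qquad u_i=\sqrt{1-4x_i}.$$

For the open channels, Appendix B gives

$$w_{t\bar t}=\frac{3x_tu_t^3}{C_3^2}\Big(\kappa-\frac{\beta_y}{y}\Big)^2,\qquad w_{hh}=\frac{u_h}{4C_3^2}\Big[\kappa(1+2x_h)-\frac{2\beta_\lambda v^2}{m^2}\Big]^2,\tag{3.1}$$

$$w_{VV}=\frac{n_Vu_V}{4C_3^2}\Big[D_V(\kappa-\kappa_V)^2+\frac{C_{VV}^2u_V^4}{2D_V}\Big],\tag{3.2}$$

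$$w_{gg}=\Big|1+\frac{\kappa A}{7}\Big|^2,\tag{3.3}$$

$$w_{\gamma\gamma}=\frac{|C_{\gamma\gamma}+\kappa f_{\gamma\gamma}|^2}{8C_3^2},\qquad w_{Z\gamma}=\frac{(1-x_Z)^3\,|C_{Z\gamma}+\kappa f_{Z\gamma}|^2}{4C_3^2}.\tag{3.4}$$

In (3.2), $n_W=2$, $n_Z=1$ and

$$D_V=1-4x_V+12x_V^2,\qquad \kappa_V=\frac{3C_{VV}\,x_V(1-2x_V)}{D_V}.$$

The functions $A$, $f_{\gamma\gamma}$ and $f_{Z\gamma}$ are the one-loop SM Higgs form factors.

The single tree-level zero has split. The $t\bar t$ width vanishes at $\kappa=\beta_y/y=-0.051$. The $hh$ width vanishes at $\kappa=2\beta_\lambda v^2/(m^2+2m_h^2)$. The $WW$ and $ZZ$ widths never vanish, because their transverse and longitudinal amplitudes have different zeros.

Let $N(\kappa)$ be the sum of all $w_X$ other than $w_{gg}$, and $N^{\min}$ its minimum over $\kappa$.

**Table 1.** Widths at $\kappa=0$, and $N^{\min}$, in units of $10^{-3}\Gamma_0$.

| $m$ (GeV) | $t\bar t$ | $hh$ | $WW$ | $ZZ$ | $Z\gamma$ | $\gamma\gamma$ | $N^{\min}$ |
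|---|---|---|---|---|---|---|---|
| 300 | – | 7.0 | 3.05 | 0.49 | 1.80 | 0.18 | 11.5 |
| 500 | 24.2 | 1.43 | 4.15 | 0.74 | 2.17 | 0.18 | 28.1 |
| 750 | 20.0 | 0.31 | 4.54 | 0.83 | 2.30 | 0.18 | 25.5 |

At each of these masses, the largest non-gluonic channel is one that is absent if only the gauge anomaly is kept. Including $\beta_y$ and $\beta_\lambda$ raises $N^{\min}$ by a factor between two and four.

**Production.** In the heavy-top limit, Eq. (2.7) gives

$$\frac{\sigma(\phi')}{\sigma_H}=\gamma^2(a_{12}+9.91\,a)^2,\qquad \frac{\sigma(h')}{\sigma_H}=(a_{34}+9.91\,\gamma b)^2,\tag{3.5}$$

where $a_{12}=a+c/\gamma$ and $a_{34}=d+\gamma b$, as in [5]. The leading-order couplings correspond to $10.5$ in place of $9.91$. Relative to them, the radion cross section is lower by 10% at $\xi=0$ and by 11% at the conformal point.

The cancellation in the gluon coupling noticed in [5] survives to all orders in this limit. It moves to $k=-\rho r$.

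For a heavy radion we use (2.11). At $m=750$ GeV and $\sqrt s=14$ TeV, Eq. (5.4) and Table 1 of [11] give

$$\sigma=\big(609.7\,\lambda_{wc}^2+320.7\,\lambda_{wc}\lambda_t+543\,\lambda_t^2\big)\ {\rm fb}.$$

The first term is N³LO for a point-like coupling, and the others are NLO. At leading order in $\gamma$ we obtain

$$\sigma(\phi')=(3.59+0.196\,\kappa+0.033\,\kappa^2)\ {\rm pb}\times({\rm TeV}/\Lambda)^2 .\tag{3.6}$$

With leading-order couplings the constant term would be 4.08 pb. Ref. [11] quotes theory and parton-density errors of about 4% each on the point-like term, and about 20% on the NLO inputs. Top-mass effects beyond NLO are not included.

**Rates for arbitrary mixing.** We return to the accuracy of (3.1)–(3.4) and use the narrow-width approximation. Let $\sigma_0$ be the gluon-fusion cross section at $\kappa=0$. Let $\varepsilon$ be the ratio of vector-boson fusion to gluon fusion for an SM Higgs boson of mass $m$, with $\varepsilon=0$ if only gluon fusion is counted.

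The production cross section is $\sigma_0P(\kappa)$, where

$$P(\kappa)=w_{gg}+\varepsilon\,\frac{\kappa^2|A|^2}{49}\ \ge\ P^{\min}=\frac{\sin^2\delta+\varepsilon}{1+\varepsilon},\qquad\delta=\arg A .\tag{3.7}$$

The inequality follows by minimising $1+2z\cos\delta+(1+\varepsilon)z^2$ over $z=\kappa|A|/7$. Above the top threshold $\sin\delta\ne0$, so gluon fusion alone gives $P^{\min}>0$. Below it, vector-boson fusion fills the zero of the gluon coupling.

The signal in a non-gluonic channel is $R_X=\sigma_0Pw_X/(w_{gg}+N)$. Each width is quadratic in $\kappa$, so we can write

$$w_X=w_X^{\min}+w_X^{(2)}(\kappa-\kappa_X)^2 .$$

Let $N^{(2)}$ be the coefficient of $\kappa^2$ in $N$, and define

$$\Delta_X=N(\kappa_X)+w_X^{\min}\,N^{(2)}/w_X^{(2)} .\tag{3.8}$$

Then, for every $\xi$ and every channel with $w_X^{\min}>0$,

$$R_X\ \ge\ \frac{\sigma_0\,w_X^{\min}}{1+\Delta_X/P^{\min}} .\tag{3.9}$$

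In particular, for $V=W,Z$,

$$R_{VV}\ \ge\ \sigma_0\,\frac{n_VC_{VV}^2}{8C_3^2}\;\frac{(1-4x_V)^{5/2}}{1-4x_V+12x_V^2}\;\frac{1}{1+\Delta_{VV}/P^{\min}} .\tag{3.10}$$

For the proof, put $t=\kappa-\kappa_X$. The function $N$ is a sum of squared moduli of affine functions of $t$. The triangle and Cauchy-Schwarz inequalities give

$$N\le\Big(\sqrt{N(\kappa_X)}+\sqrt{N^{(2)}}\,|t|\Big)^2\le\Big(\frac{N(\kappa_X)}{w_X^{\min}}+\frac{N^{(2)}}{w_X^{(2)}}\Big)w_X=\frac{\Delta_X}{w_X^{\min}}\,w_X .$$

Using also $w_{gg}\le P$, we find

$$\frac{\sigma_0}{R_X}=\frac{w_{gg}}{Pw_X}+\frac{N}{Pw_X}\le\frac1{w_X^{\min}}+\frac{\Delta_X}{P^{\min}\,w_X^{\min}},$$

which is (3.9). For the sum of all non-gluonic channels $w_X=N$, and the same step gives (3.9) with $w_X^{\min}=\Delta_X=N^{\min}$.

These bounds are nearly optimal. For the channels in Table 2, $|\kappa_X|<0.01$. At $\kappa=\kappa_X$ the vector-boson fusion term in $P$ is then far smaller than $N$, so $R_X<\sigma_0w_X^{\min}$. The true minimum over $\xi$ therefore lies between the bound and $\sigma_0w_X^{\min}$.

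**Table 2.** Intervals containing $\min_\xi R_X/\sigma_0$, in units of $10^{-3}$. At 300 GeV we take $\varepsilon=0.1$; a larger value strengthens the bound.

| $m$ (GeV) | $\varepsilon$ | $P^{\min}$ | $WW$ | $ZZ$ | all non-gluonic |
|---|---|---|---|---|---|
| 300 | 0.1 | 0.091 | 2.2 – 2.7 | 0.33 – 0.39 | 10.2 – 11.5 |
| 500 | 0 | 0.39 | 3.7 – 4.1 | 0.66 – 0.72 | 26.3 – 28.1 |
| 750 | 0 | 0.86 | 4.3 – 4.5 | 0.80 – 0.83 | 24.8 – 25.5 |

To indicate the absolute size, we normalise the last row with (3.6). This gives minimal $WW$ and $ZZ$ signals of about 15 fb and 3 fb, times $({\rm TeV}/\Lambda)^2$. These two figures carry the uncertainty of leading-order branching ratios.

Equation (3.9) holds at leading order in $\gamma$ for fixed $\xi$. A weaker bound holds for finite $\gamma$, throughout the allowed range of $\xi$.

Take $\phi'$ to be the radion-like state, so that $\cos^2\theta\ge\frac12$ in (A.2). Since $Z^2\le1+\gamma^2/4$, we have $a^2\ge2/(4+\gamma^2)$. With $\kappa=k/r$, the cross section and all widths except that into $h'h'$ are the expressions above multiplied by $a^2$. The total non-gluonic rate is at least $a^2\sigma_0PN/(P+N)$, which increases with both $P$ and $N$. If $N'$ denotes $N$ without the Higgs-pair channel, it follows that

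$$R_{\text{non-gluonic}}\ \ge\ \frac{2\sigma_0}{4+\gamma^2}\;\frac{N'^{\min}}{1+N'^{\min}/P^{\min}} .\tag{3.11}$$

This bound does not depend on the radion self-coupling.

## IV. Conclusion

In the heavy-top limit, gluon fusion of the mixed radion and Higgs states is determined to all orders in QCD by the SM cross section and one constant, $\rho=9.91$. This extends the leading-order production rates of [5] to N³LO in that limit. Equation (2.11) adds the exact top-mass dependence through NLO.

The conformal point is not a point of decoupling from massive particles. At our benchmark masses, 1–3% of radion decays remain non-gluonic for the least favourable $\xi$. Most of these are $hh$ or $t\bar t$. The $WW$ and $ZZ$ rates have positive lower bounds, so a sufficiently strong limit in either channel bounds $\Lambda$ without any assumption on $\xi$.

We have not included backgrounds, continuum interference or detector effects, and we derive no experimental exclusion. Models with SM fields in the bulk have additional couplings and are not covered.

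## Appendix

**A. Mixing and the trace identity**

The brane metric is $\Omega^2\eta_{\mu\nu}$, with $\Omega=1+\phi/\Lambda$. In terms of the doublet $H_0$ before rescaling, (1.1) is $-6\xi\,\Omega\Box\Omega\,H_0^\dagger H_0$. With $H_0^\dagger H_0=(v+h)^2/2$, the kinetic terms are

$$\tfrac12Z^2(\partial\phi)^2+\tfrac12(\partial h+6\xi\gamma\,\partial\phi)^2,\qquad Z^2=1+6\xi\gamma^2(1-6\xi)>0 .\tag{A.1}$$

This form of $Z$ is that of [6]; it differs from [5] in the sign of the term linear in $\xi$. Rotating the canonical fields by the angle $\theta$ that diagonalises the mass matrix gives

$$a=\frac{\cos\theta}Z,\quad b=-\frac{\sin\theta}Z,\quad c=\sin\theta-6\xi\gamma a,\quad d=\cos\theta-6\xi\gamma b .\tag{A.2}$$

The rescaled doublet $H=\Omega H_0$ has radial excitation $h+\gamma\phi$, which gives (2.5).

In $4-2\epsilon$ dimensions, rescale all matter fields to their flat-space normalisation. The bare gauge and Yukawa couplings are multiplied by $\Omega^\epsilon$, the quartic coupling by $\Omega^{2\epsilon}$, and the Higgs mass term by $\Omega^2$. The scalar kinetic term combines with (1.1) into $(1-6\xi)H^\dagger H\,\Box\Omega/\Omega$ at tree level.

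The factors $\Omega^\epsilon$ amount to replacing each renormalised coupling $g_i(\mu)$ by $g_i(\mu/\Omega)$. At first order this is the interaction

$$-\frac\phi\Lambda\sum_i\beta_i\,\frac{\partial\mathcal L}{\partial g_i}.\tag{A.3}$$

The trace identity [12,13] states that this holds for renormalised operators. The only further terms are multiples of $H^\dagger H$ and $\Box H^\dagger H$, and operators that vanish on shell.

The potential contains $\lambda(H^\dagger H)^2$. In (2.2) we have completed the square in the corresponding term and absorbed $\beta_\lambda v^2$ into $M^2$.

**B. Amplitudes and form factors**

At tree level $\mathcal H_X$ is $v$ times the SM Higgs amplitude, except for $X=hh$. There the contact term and the Higgs pole give

$$\langle hh|H^\dagger H|0\rangle=1+\frac{3m_h^2}{m^2-m_h^2}.$$

Adding the tree-level matrix elements of (2.2), we find

$$\Lambda\mathcal M_{t\bar t}=-(\kappa-\beta_y/y)\,m_t\,\bar uv,\qquad \Lambda\mathcal M_{hh}=-\kappa(m^2+2m_h^2)+2\beta_\lambda v^2,\tag{B.1}$$

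$$\Lambda\mathcal M_{VV}=2\kappa M_V^2\,e_1\!\cdot\! e_2-C_{VV}\,(p_1\!\cdot\! p_2\;e_1\!\cdot\! e_2-p_1\!\cdot\! e_2\;p_2\!\cdot\! e_1).\tag{B.2}$$

Here $\bar uv$ is the spinor product and $e_{1,2}$ are the outgoing polarisations. With $s_w,c_w$ the sine and cosine of the weak angle,

$$C_{WW}=C_2,\quad C_{ZZ}=c_w^2C_2+s_w^2C_Y,\quad C_{\gamma\gamma}=s_w^2C_2+c_w^2C_Y,\quad C_{Z\gamma}=s_wc_w(C_2-C_Y).$$

The relative signs can be checked at zero radion momentum. There (B.1) and (B.2) reproduce the variations of $m_t=yv/\sqrt2$, $m_h^2=2\lambda v^2$ and $M_W=gv/2$ under $\delta\ln v=\kappa\phi/\Lambda$ and $\delta g_i=-\beta_i\phi/\Lambda$.

Up to overall signs, the helicity amplitudes of (B.2), in units of $m^2/\Lambda$, are

$$\mathcal M_{\pm\pm}=2x_V\kappa-\tfrac12C_{VV}(1-2x_V),\qquad \mathcal M_{00}=(1-2x_V)\kappa-C_{VV}x_V .\tag{B.3}$$

The sum $2\mathcal M_{++}^2+\mathcal M_{00}^2$ is the bracket in (3.2). The width is $n_Vu_V\sum|\mathcal M|^2/(32\pi m)$, and the other widths follow from two-body phase space in the same way.

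The top form factor is $A=\tau[1+(1-\tau)f(\tau)]$, with $\tau=4m_t^2/m^2$ and

$$f(\tau)=\arcsin^2\tau^{-1/2}\quad(\tau\ge1),\qquad f(\tau)=-\tfrac14\Big[\ln\frac{1+u_t}{1-u_t}-i\pi\Big]^2\quad(\tau<1).\tag{B.4}$$

It equals $0.887+0.715i$ at 500 GeV and $0.294+0.741i$ at 750 GeV.

The functions $f_{\gamma\gamma}$ and $f_{Z\gamma}$ are of order $\alpha/\pi$. Their effect on $N$ is below one per cent, and they are dropped in the tables.

**C. Perturbative coefficients and inputs**

The five-flavour beta function [18] is

$$\beta_5=-\tfrac{23}{12}\pi a_s^2\Big(1+\tfrac{29}{23}a_s+\tfrac{9769}{6624}a_s^2+9.8359\,a_s^3\Big).\tag{C.1}$$

The function $F_L$ is proportional to $\alpha_5$ times the Higgs-gluon Wilson coefficient [14]. Eq. (2.6) of [11], at $\mu=m_t$, gives

$$F_L=-\tfrac16\pi a_s^2\Big(1+\tfrac{11}4a_s+\tfrac{443}{72}a_s^2+3.4043\,a_s^3\Big).\tag{C.2}$$

Expanding $\rho=\beta_5/F_L-1$ gives (2.9).

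For the widths we use the one-loop SM functions

$$C_i=\frac{b_ig_i^2}{8\pi^2},\qquad (b_3,b_2,b_Y)=\big(7,\tfrac{19}6,-\tfrac{41}6\big),$$

$$16\pi^2\beta_y/y=\tfrac92y^2-8g_3^2-\tfrac94g^2-\tfrac{17}{12}g'^2,$$

$$16\pi^2\beta_\lambda=24\lambda^2+12\lambda y^2-6y^4-3\lambda(3g^2+g'^2)+\tfrac38\big[2g^4+(g^2+g'^2)^2\big].$$

The couplings at the top mass are [19]

$$(g_3,\,g,\,g',\,y,\,\lambda)=(1.1666,\ 0.6478,\ 0.3583,\ 0.9369,\ 0.1260).$$

They give $C_3=0.1207$, $C_2=0.01683$, $C_Y=-0.01111$, $\beta_y/y=-0.0511$ and $\beta_\lambda=-0.0202$. The tables use $v=246.2$ GeV and $(M_W,M_Z,m_h,m_t)=(80.4,\,91.19,\,125,\,173)$ GeV.
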